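# Chaotic flow of a polymer solution in a pressure-driven curved channel at zero Reynolds number.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polymer additives make slow flows in curved microchannels irregular. The evidence that this motion is deterministic chaos has come from experiments and simulations. Here we prove that a constant pressure drop sustains chaotic flows of a polymer solution in a smooth curved channel of uniform width, with inertia exactly zero. The liquid is an Oldroyd-B fluid with seven suitably chosen relaxation times. The walls are fixed, and there is no body force, noise or stress diffusion. For every ratio of the wall radii, the equations have a compact invariant set of positive topological entropy. The polymer contribution to the viscosity can be arbitrarily small, and the lower bound on the entropy does not depend on it. The proof uses no numerical computation.

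## I. Introduction.

A Newtonian liquid pushed steadily through a microchannel moves steadily, because inertia is too weak to disturb it. Dissolved flexible polymers supply another non-linearity. Their tension along curved streamlines causes purely elastic instabilities [1,2] and, at stronger driving, elastic turbulence [3]. Burghelea, Segre, Bar-Joseph, Groisman and Steinberg [4] observed such motion in a smooth curvilinear microchannel of uniform width. From the decay of velocity correlations and from mixing patterns, they concluded that the flow is chaotic and can occur at arbitrarily low Reynolds number, $Re$.

Later experiments examined mixing and velocity statistics in the same geometry [5]. Elastic turbulence has since been reported in simulations of Taylor–Couette flow, channels, ducts and pipes, and in pipe experiments [6]. These studies do not establish that the equations of motion have chaotic solutions. Experiments are subject to inlet disturbances and last a finite time. Simulations often add stress diffusion, which has an instability of its own [7].

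Proofs of chaos exist for some Newtonian flows. Vakulenko treated convection with designed forcing [8], and Cadiot recently gave a computer-assisted proof for Kolmogorov flow [9]. For pressure-driven polymer flow in a curved channel, the closest theory is the linear stability analysis of Joo and Shaqfeh [2]. We know of no proof of chaos in a polymer flow driven by a pressure drop alone.

Here we give such a proof. We tune the relaxation spectrum, whose influence on elastic instability was studied in Ref. [10], until two oscillatory modes at the inner wall merge. Their amplitude obeys the normal form of the non-semisimple 1:1 Hopf bifurcation [11]. We determine the phase of its cubic coefficient, prove that this normal form has a horseshoe, and lift the horseshoe to exact solutions. Chaos near a degenerate bifurcation is an established strategy [12]. Horseshoes in the same amplitude equation were found for nearly real coefficients by Kopell and Howard [13]. Our coefficient is far from real, and we adapt instead the shooting idea used near Hopf-zero points [14].

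## II. Materials and Methods.

### A. Channel and flow control.

The channel is the gap $1<r<R$ between two fixed coaxial cylinders. The ratio $R>1$ is arbitrary; the bends in Ref. [4] have $R=2$. A constant pressure drop per radian, $\delta^{-1/2}\Pi$, drives the liquid along $\theta$.

We consider flows that are independent of $\theta$, have period $2\pi/k$ in $z$, and are symmetric under $z\to-z$. The meridional velocity is $v=(v_r,v_z)$ and the angular velocity is $\delta^{-1/2}\Omega$. Both vanish on the walls.

### B. Polymer solutions.

The solvent has unit viscosity. Species $j$ is an Oldroyd-B mode [15] with relaxation time $\lambda_j$ and modulus $\delta k g_j>0$. The polymer viscosity is thus $\delta k\sum g_j\lambda_j$, and the Weissenberg numbers are of order $\delta^{-1/2}$.

Write the contravariant components of the conformation tensor as $c_j$ for the $(r,z)$ block, $\delta^{-1/2}q_j$ for the mixed components, and $\delta^{-1}N_j$ for the $\theta\theta$ component. With $\nabla=(\partial_r,\partial_z)$ and $D_t=\partial_t+v\cdot\nabla$, the exact equations at $Re=0$ are

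$$
\begin{aligned}
D_tc_j&=(\nabla v)c_j+c_j(\nabla v)^T-(c_j-\mathrm{Id})/\lambda_j,\\
D_tq_j&=(\nabla v)q_j+c_j\nabla\Omega-q_j/\lambda_j,\\
D_tN_j&=2q_j\cdot\nabla\Omega-(N_j-\delta r^{-2})/\lambda_j,
\end{aligned}\tag{1}
$$

$$
\begin{aligned}
&\Delta v-\nabla p=k\sum g_j\left[rN_je_r-\delta r^{-1}\nabla\cdot(rc_j)\right],\qquad \nabla\cdot(rv)=0,\\
&\nabla\cdot\Big[r^3\Big(\nabla\Omega+\delta k\sum g_jq_j\Big)\Big]=-\Pi r .
\end{aligned}\tag{2}
$$

Here $\Delta$ is the axisymmetric vector Laplacian.

### C. Dilute limit.

At $\delta=0$ the laminar flow is

$$
v=0,\quad \Omega_0'=\frac{r_0^2-r^2}{(r_0^2-1)r^3},\quad c_j=\mathrm{Id},\quad q_j=\lambda_j\Omega_0'e_r,\quad N_j=2\lambda_j^2\Omega_0'^2 .
$$

Here $r_0^2=R^2\ln R^2/(R^2-1)$, and we have set $\Pi=2/(r_0^2-1)$. The weight $\rho=r\Omega_0'^2$ satisfies

$$
\rho(1)=1,\qquad 1-\rho(r)\ge \mathrm{const}\,(r-1),\qquad \mathrm{const}>0.\tag{3}
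$$

Indeed, $\rho$ decreases on $[1,r_0]$ and $\rho'(1)<0$. For $r>r_0$ we have $(r^2-r_0^2)r^{-5/2}<1-r_0^2/R^2\le r_0^2-1$. The last inequality is $(R^2+1)\ln R^2\ge2(R^2-1)$.

Let $U$ be the deviation of all the $(c_j,q_j,N_j)$ from this state. Equations (1) and (2) take the form

$$
\dot U=DU+Kv+B(v,U)+\mathcal E,\qquad v=\mathcal SU+\delta\mathcal S'U,\qquad \Omega-\Omega_0=\delta(\Omega_1+\mathcal S''U).\tag{4}
$$

The operator $D$ acts pointwise and is triangular, with eigenvalues $-1/\lambda_j$. The operator $K$ is of first order, $B$ is the bilinear transport and stretching term, and $\Omega_1$ is a fixed smooth function. The term $\mathcal E$ collects everything proportional to $\delta$ or to $\nabla(\Omega-\Omega_0)$.

By elliptic regularity, $\mathcal S$ gains two Sobolev derivatives, while $\mathcal S'$ and $\mathcal S''$ gain one. Hence

$$
L=D+K\mathcal S
$$

is a bounded operator on every $H^s$ and a compact perturbation of $D$. Away from the points $-1/\lambda_j$, its spectrum consists of isolated eigenvalues with smooth eigenfunctions.

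### D. Standard results.

Besides analytic perturbation theory [16], polynomial normal forms [17] and the Schauder–Tychonoff theorem, we use two results from dynamics.

*Passage near a saddle* [18]. An orbit that approaches a saddle-focus at a small offset from its stable manifold stays nearby for a time logarithmic in that offset. In suitable coordinates on the entrance and exit sections, it leaves as the linearized flow predicts, with relative error $o(1)$. This holds locally uniformly in parameters. It also holds for a phase-invariant saddle in $\mathbb C^2$ with one stable and one unstable complex direction.

*Katok's theorem* [19]. Suppose a $C^2$ diffeomorphism of a compact surface has a compact invariant set of positive entropy. Then every neighborhood of that set contains a hyperbolic set on which some iterate is conjugate to the full shift on two symbols. We call such a set, and its suspension by a flow, a horseshoe.

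## III. Results.

**Theorem.** *For every $R>1$ there are a wavenumber $k$, an open set of blends $(g_j,\lambda_j)_{j=1}^7$, and numbers $\delta_0,h_0>0$ with the following property. For each of these blends and each $0<\delta<\delta_0$, Eqs. (1) and (2) have a compact invariant set with topological entropy at least $h_0$. It consists of classical solutions that exist for all $t\in\mathbb R$ and have positive definite conformation tensors.*

For every binary sequence, we construct a solution with

$$
v_r=2\varepsilon\,\mathrm{Re}\big[A(\varepsilon t)e^{it}\,\hat w(r)\big]\cos kz+O(\varepsilon^2),
$$

where $\varepsilon$ is small and fixed and $\hat w$ is a fixed profile. Up to drifts of phase and time, the envelope follows the orbit coded by that sequence in a horseshoe of

$$
A''=\alpha A+\beta A'+\mu|A|^2A.\tag{5}
$$

### A. Modes at the inner wall.

Put $h=1/k$ and take $v_r=h\,w(r)e^{\sigma t}\cos nkz$. The harmonic $n=0$ carries no velocity. With $\ell_j=(\sigma+1/\lambda_j)^{-1}$, solving the linearized Eq. (1) successively for $c_{rr}$, $q_r$ and $N$ gives

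$$
\sum g_jN_j=h\left(Y\Omega_0'^2w'-X\Omega_0'\Omega_0''w\right),
$$

$$
X(\sigma)=\sum g_j(4\lambda_j^2\ell_j+2\lambda_j\ell_j^2),\qquad Y(\sigma)=\sum g_j(2\lambda_j\ell_j^2+4\ell_j^3).
$$

Eliminating the pressure from Eq. (2), we find that $\sigma\ne-1/\lambda_j$ is an eigenvalue of $L$ exactly when, for some $n\ge1$,

$$
T_nw\equiv(n^2-h^2\Delta_r)^2w+n^2\left(Y\rho\,hw'-hXr\Omega_0'\Omega_0''w\right)=0\tag{6}
$$

has a non-zero solution with $w=w'=0$ on the walls. Here $\Delta_r=\partial_r^2+r^{-1}\partial_r-r^{-2}$. Define

$$
Y_c=\frac{16}{3\sqrt3},\qquad m=-\frac1{\sqrt3},\qquad y=\frac{r-1}h,\qquad x=\frac{r-1}{h^{2/3}} .
$$

**Lemma 1.** *Let $X$ and $Y$ be bounded and $h$ small.*

*(a) If $|\mathrm{Im}\,Y|/n$ stays below $Y_c$ by a fixed margin, then $T_n$ is invertible. For fixed $n$, its inverse is bounded on each $H^s(dy)$, uniformly in $h$.*

*(b) There is an analytic function $Y_h(X)=-iY_c+O(h^{2/3})$ at which $T_1^{-1}$, as a function of $Y$, has a simple pole of rank one. The null vectors of $T_1$ and of its adjoint are $w=e^{imy}u$ and $w^*=e^{imy}u^*$. Both $u$ and $u^*$ tend in $L^2(dx)$ to the same positive Airy function $u_0(x)$. For every $s$,*

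$$
\|u\|_{L^2(dy)}\asymp h^{-1/6},\qquad \|\partial_yu\|_{H^s(dy)}+\|(r-1)u\|_{H^s(dy)}=O(h^{1/6}).\tag{7}
$$

*Proof.* (a) The identity $(1+\xi^2)^2-\frac83\xi^2-\frac89=(\xi^2-\frac13)^2$ and the arithmetic–geometric mean inequality give

$$
\|(n^2-h^2\partial_r^2)w\|^2\ge n^3Y_c\|hw'\|\,\|w\|.
$$

The terms containing $\mathrm{Re}\,Y$, $X$ and the curvature contribute only a relative $O(h)$ to $\mathrm{Re}\langle T_nw,w\rangle$. Since $0\le\rho\le1$, this form is coercive, uniformly in $n$. Higher derivatives are bounded by using the equation.

(b) Let $\xi=-ih\partial_r$ act on $u$. At $Y=-iY_c$ the leading symbol of $T_1$ is

$$
[1+(m+\xi)^2]^2+Y_c\rho\,(m+\xi)=\rho\,\xi^2\left[(\xi+2m)^2+\tfrac83\right]+(1-\rho)[1+(m+\xi)^2]^2 .
$$

Let $Q_h$ be the corresponding sum of weighted squares, divided by $h^{2/3}$:

$$
Q_h(u)=h^{-2/3}\!\int\Big\{\rho\,|\xi(\xi+2m)u|^2+\tfrac83\rho\,|\xi u|^2+(1-\rho)\,\big|[1+(m+\xi)^2]u\big|^2\Big\}dx .
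$$

Integration by parts produces errors $O(h)$ inside the integral. Together with Eq. (3), this shows that $Q_h(u)+\|u\|^2$ is equivalent to

$$
\|u\|_V^2=\int\left(|u_x|^2+h^{2/3}|u_{xx}|^2+(1+x)|u|^2\right)dx .
$$

It also shows that, for $Y=-i(Y_c+h^{2/3}\nu)$ with $\nu$ bounded,

$$
h^{-2/3}T_1=Q_h-|m|\nu+O(h^{1/3})\tag{8}
$$

as forms on $V$.

Sequences bounded in $V$ are precompact in $L^2(dx)$. Weak lower semicontinuity bounds $\liminf Q_h$ from below by

$$
\int_0^\infty\left(4|u_x|^2+\tfrac{16}9|\rho'(1)|\,x|u|^2\right)dx,\qquad u(0)=0,
$$

and compactly supported test functions attain this limit. By min–max, the eigenvalues of $Q_h$ converge to those of this Airy form. The lowest of these is simple, with a positive eigenfunction $u_0$.

Analytic perturbation of Eq. (8) now gives $Y_h$, the simple pole, and null vectors bounded in $V$. This bound is Eq. (7) for $s=0$. Differentiating Eq. (6) and interpolating gives the higher derivatives. ∎

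The eigenvalues of $L$ that belong to this mode are therefore the zeros of

$$
\Xi(\sigma)=Y(\sigma)-Y_h(X(\sigma)).
$$

The resolvent of $L$ has a pole of the same order as the zero. A double zero thus gives a $2\times2$ Jordan block.

### B. A blend with a double zero.

We have $Y=\sum g_j\lambda_j^3f(\lambda_j\sigma)$, where

$$
f(s)=\frac2{(1+s)^2}+\frac4{(1+s)^3},\qquad f(i\omega)=\frac{2(3-6\omega^2-\omega^4)-16i\omega}{(1+\omega^2)^3}.\tag{9}
$$

Start with three species and put $C_1=6g_1\lambda_1^3$, $C_2=g_2\lambda_2^3$ and $C_3=2g_3\lambda_3$. As $\lambda_1\to0$ and $\lambda_3\to\infty$,

$$
Y(\sigma)\to Y_0(\sigma)=C_1+C_2f(\lambda_2\sigma)+C_3\sigma^{-2}.
$$

The function $\mathrm{Im}\,Y_0(i\omega)$ has a non-degenerate minimum at $\omega=1$ when $\lambda_2^2=1/5$. Choose $C_2>0$ so that this minimum is $-Y_c$.

At $\omega=1$, the function $\mathrm{Re}f(i\lambda_2\omega)$ has value $55/27$, first derivative $-5$ and second derivative $265/81$. Taking $C_1=\frac{25}{54}C_2$ and $C_3=\frac52C_2$ therefore gives

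$$
Y_0(i)=-iY_c,\qquad Y_0'(i)=0,\qquad \mathrm{Re}\,Y_0''(i)=\tfrac{950}{81}C_2>0,\qquad \mathrm{Im}\,Y_0''(i)<0.\tag{10}
$$

The Jacobian of $(Y_0(i),Y_0'(i))\in\mathbb R^4$ with respect to $(C_1,C_3,C_2,\lambda_2)$ is block triangular and invertible. Indeed, $(C_1,C_3)$ control the real parts of $Y_0(i\omega)$ and of its $\omega$-derivative without changing the imaginary parts, which $(C_2,\lambda_2)$ control.

We now fix a small $\lambda_1$, then a large $\lambda_3$, and then a small $h$. The implicit function theorem gives positive weights for which

$$
\Xi(i)=\Xi'(i)=0,
$$

with $\Xi''(i)$ close to $Y_0''(i)$. The pair $(\Xi(i),\Xi'(i))$ can be varied freely through the four parameters above.

By Eq. (9), $|\mathrm{Im}\,Y(i\omega)|/\omega$ is strictly decreasing, and the same holds for $Y_0$. Hence $|\mathrm{Im}\,Y(2i)|$ is below $2Y_c$ by a fixed margin. Lemma 1(a) then applies to $T_2$ at $\sigma=2i$, to all $T_n$ at $\sigma=0$, and to all $T_n$ with $n\ge2$ at $\sigma=i$.

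### C. The cubic coefficient.

Let $Le_1=ie_1$ and $(L-i)e_2=e_1$, where $e_1$ has radial velocity $hw\cos kz$. Write $B[U,U']=B(\mathcal SU,U')+B(\mathcal SU',U)$, and define

$$
\Phi_{20}=\tfrac12(2i-L)^{-1}B[e_1,e_1],\qquad \Phi_{11}=-L^{-1}B[e_1,\bar e_1],
$$

$$
F_3=B[e_1,\Phi_{11}]+B[\bar e_1,\Phi_{20}].
$$

These terms involve only the harmonics $n=0,2$ at second order, so the inverses exist on them. The cubic coefficient $\mu$ of the normal form is the coefficient of $e_1/(\sigma-i)^2$ in $(\sigma-L)^{-1}F_3$.

Let $N_F$ be the $\cos kz$ component of $\sum g_jN_j$ in $(i-D)^{-1}F_3$. It enters Eq. (6) as a right-hand side $-rN_F$. Lemma 1(b) therefore gives

$$
\mu=-\frac{2\,\langle rN_F,w^*\rangle}{\Xi''(i)\,\langle\rho\,hw',w^*\rangle}.\tag{11}
$$

**Lemma 2.** *If $\lambda_3$ is large enough and $h$ is then small enough, $\mathrm{Re}\,\mu>0$ and $\mathrm{Im}\,\mu<0$.*

*Proof.* We first let $h\to0$. Measure lengths and meridional velocities in units of $h$, and compare with the constant-coefficient problem

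$$
\nabla\Omega=e_y,\qquad \Delta^2v_y=\partial_z^2\sum g_jN_j,\qquad (v_y,v_z)=(\cos z,\,-im\sin z)\,e^{i(my+t)}+\text{c.c.}
$$

By Eq. (7), $u$ is bounded. Differentiating it, or freezing a coefficient at $r=1$, costs $O(h^{1/6})$ in every $H^s(dy)$. So the first-order fields equal their constant-coefficient values times $u$, up to this error.

The trial second-order velocities, which are the constant-coefficient values times $u^2$ or $|u|^2$, satisfy the wall conditions. By Lemma 1(a) they are correct to the same accuracy. Equation (11) then yields

$$
\mu\to-\frac{2N_F^0}{im\,Y''(i)}\,\frac{\int u_0^4\,dx}{\int u_0^2\,dx},\tag{12}
$$

where $N_F^0$ is the constant-coefficient value of $N_F$.

Now let $\lambda=\lambda_3\to\infty$, so that $g_3\sim C_3/(2\lambda)$. Put $\ell=(i+1/\lambda)^{-1}$. The first-order amplitudes of the third species are

$$
\begin{aligned}
c_{yy}&=2im\ell\cos z, & c_{yz}&=(m^2-1)\ell\sin z,\\
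q_y&=im(\lambda\ell+2\ell^2)\cos z, & q_z&=[m^2\lambda\ell+(m^2-1)\ell^2]\sin z,\\
N&=2im(\lambda\ell^2+2\ell^3)\cos z .
\end{aligned}
$$

Its steady second-order fields, marked by bars, depend only on $z$. With $\langle\cdot\rangle$ denoting the time average, they satisfy

$$
\begin{aligned}
\bar c_{yy}/\lambda&=-\partial_z\langle v_zc_{yy}\rangle+2\langle c_{yy}\partial_yv_y+c_{yz}\partial_zv_y\rangle,\\
\bar q_y/\lambda&=\bar c_{yy}-\partial_z\langle v_zq_y\rangle+\langle q_y\partial_yv_y+q_z\partial_zv_y\rangle,\\
\bar N/\lambda&=2\bar q_y-\partial_z\langle v_zN\rangle .
\end{aligned}
$$

Use $\lambda\,\mathrm{Re}\,\ell\to1$ and $\ell^2\to-1$. The coefficients of $\cos2z$ are then

$$
\bar c_{yy}\sim10m^2-2,\qquad \bar q_y\sim(7m^2-1)\lambda,\qquad \bar N\sim(10m^2-2)\lambda^2=\tfrac43\lambda^2 .
$$

The steady hoop stress drives a flow $v_y=V\cos2z$, with

$$
V=-\tfrac14\sum g_j\bar N_j=-\tfrac13g_3\lambda^2+O(1).
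$$

This flow leaves the three steady fields above unchanged, because it does not depend on $y$. It produces

$$
\bar q_z=-2\lambda^2V\sin2z+O(\lambda^2),
$$

which is of order $\lambda^3$.

All other second-order fields of the third species are $O(\lambda^2)$, apart from a constant in $\bar N$ that does not enter $F_3$. The oscillating second-order velocity is $O(1)$, by the bound on $\mathrm{Im}\,Y(2i)$. The other two species contribute $O(V)=O(\lambda)$ to $N_F^0$.

The leading term of $N_F^0$ therefore comes from the source $\bar q_z\partial_zv_y$ in the equation for $q_y$. Its $\cos z$ coefficient is $\lambda^2V$, and it reaches $N$ with the factor $2\ell^2\to-2$. The transport of $\bar q_z$ is also of order $\lambda^3$, but it feeds only $q_z$, on which $N$ does not depend at this order. Thus

$$
N_F^0=\tfrac23(g_3\lambda^2)^2+O(\lambda),
$$

and the first term is of order $\lambda^2$. Since $m<0$, the phase of Eq. (12) approaches that of $1/(iY''(i))$. By Eq. (10), this number lies in the open fourth quadrant. ∎

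### D. Removal of other neutral modes.

Add four species with distinct new relaxation times and very small positive weights. Retune the blend to keep $\Xi(i)=\Xi'(i)=0$. Lemma 2 remains valid, and the nearby blends with a double zero form a ten-dimensional manifold $\mathcal P\subset\mathbb R^{14}$.

We claim that for almost every blend in $\mathcal P$, the only imaginary eigenvalues of $L$ are $\pm i$. The frequencies $0$ and $1$ were dealt with in Section III B. For any other $\omega>0$, consider the map

$$
(g_j,\lambda_j)\mapsto\big(\Xi(i),\Xi'(i),X(i\omega),Y(i\omega)\big)\in\mathbb C^4 .
$$

This map is a submersion. To see this, apply a real covector to the derivative with respect to the weight of a species with relaxation time $\lambda$. The result has the form

$$
\frac{\lambda^3\,p(\lambda)}{(1+\lambda^2)^4(1+\omega^2\lambda^2)^3},\qquad \deg p\le13 .
$$

If the covector annihilates the differential, $p$ has a double zero at each of the seven $\lambda_j$, so $p\equiv0$. At $\lambda=i/\omega$, only $Y(i\omega)$ has a pole of order three, and $X(i\omega)$ has a pole of order two. Their coefficients must therefore vanish. The remaining coefficients vanish because $(\Xi(i),\Xi'(i))$ can be varied freely.

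For each $n$, the pairs $(X,Y)$ at which $T_n$ is singular form a proper complex analytic subset of $\mathbb C^2$, by the analytic Fredholm theorem. This subset has real codimension at least two. Its preimage in the eleven-dimensional space of pairs (blend, $\omega$) has dimension at most nine, so it projects to a null set in $\mathcal P$. This proves the claim. We fix such a blend.

### E. Chaos in the amplitude equation.

Identifying states $(A,A')$ that differ by a phase reduces Eq. (5) to a flow on $\mathbb R^3$. This flow is analytic away from the origin $O$.

**Lemma 3.** *If $\mathrm{Re}\,\mu>0$ and $\mathrm{Im}\,\mu\ne0$, there are $\alpha\in\mathbb C$ and $\beta\in\mathbb R$ for which the reduced flow has a horseshoe.*

*Proof.* Write $\mu=\mu_1+i\mu_2$. After conjugation we may assume $\mu_2>0$. Set $\alpha=-\kappa^2-\mu$, and write $I=|A|^2$ and $\bar AA'=J+iM$. Time is denoted by $T$.

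*Step 1: the reversible case $\beta=0$.* Direct differentiation gives

$$
I'=2J,\qquad J'=|A'|^2-\kappa^2I+\mu_1I(I-1),\qquad M'=\mu_2I(I-1),
$$

$$
F'=-2\mu_2M(I-1)^2,\qquad F\equiv|A'|^2+(\kappa^2+\mu_1)I-\tfrac12\mu_1I^2-M^2 .
$$

The flow is reversed by $(J,M)\to(-J,-M)$, which fixes the line $J=M=0$. It has the equilibria $E_\pm$ at $(I,J,M)=(1,0,\pm\kappa)$.

At $E_+$ the characteristic polynomial is $s^3+(4\kappa^2-2\mu_1)s-4\kappa\mu_2$. It has one positive root and two roots with negative real part. Let $\Gamma$ be the unstable branch of $E_+$ that starts into $I<1$.

On $I=1$ we have $F=F(E_+)+J^2$. As long as $M>0$, the function $F$ decreases along $\Gamma$, so $I<1$ and $M$ decreases. Hence either $\Gamma$ tends to $O$ with $M>0$, or $M$ has a first zero. Call $\kappa$ *exceptional* in the first case, and also when the first zero lies on the fixed line. We show that there are arbitrarily large non-exceptional $\kappa$.

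Non-exceptional values form an open set, since the first zero of $M$ is then transverse. Small $\kappa$ are non-exceptional. Indeed, at $\kappa=0$ the root $\sqrt{2\mu_1}$ is simple and dominant, so an initial piece of $\Gamma$ with $J<0$ depends continuously on $\kappa\ge0$. Along it $M$ drops by a fixed amount, which exceeds $\kappa$ when $\kappa$ is small.

Suppose that all $\kappa>\kappa_*$ are exceptional, with $\kappa_*>0$ minimal. Then $\kappa_*$ is exceptional too, and there are two cases.

- If $\Gamma$ meets the fixed line at $\kappa_*$, meeting it is a single analytic condition on $\kappa$ nearby. This condition holds to the right of $\kappa_*$, hence also to the left. This contradicts minimality.
- If $\Gamma$ tends to $O$ at $\kappa_*$, its offset from the stable manifold of $O$ is analytic in $\kappa$. By minimality, the offset does not vanish identically. The exponents at $O$ are $\pm\sqrt{-\kappa^2-\mu}$, which are neither real nor imaginary. Take the relative phase of the stable and unstable coordinates at the moment when their moduli agree. It is unbounded as $\kappa\downarrow\kappa_*$, whereas on the fixed line it is a multiple of $\pi$. This is again a contradiction.

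*Step 2: large $\kappa$.* Put $\beta=\mu_2b/\kappa$ with $|b|\le b_0$ small, and let $z_\pm=(A\pm A'/i\kappa)/2$. One averaging transformation gives, for $I_\pm=|z_\pm|^2$ and in the time $\mu_2T/\kappa$,

$$
\dot I_+=I_+(I_++2I_--1+b),\qquad \dot I_-=I_-(1+b-I_--2I_+).\tag{13}
$$

The errors in the equations for $z_\pm$ are $O(\kappa^{-2})$ in $C^1$. The phase of $z_+\bar z_-$ rotates rapidly in the positive sense. This rotation is an isometry that commutes with the averaged field, so the local invariant manifolds are uniformly $C^1$-close to those of the averaged system.

At $b=0$, Eq. (13) has a triangle of connections $E_+\to O\to E_-\to E_+$. It runs along the two axes and the line $\Sigma\equiv I_++I_-=1$. Surround $E_+$ by the box $|I_+-1|\le d$, $I_-\le d/4$, where $b_0\ll d\ll1$.

Orbits enter the box through $I_-=d/4$. They leave through $I_+=1-d$ (fate *in*), or leave through $I_+=1+d$ (fate *out*), or converge to $E_+$. For large $\kappa$, every orbit on the two-dimensional unstable manifold of $E_-$ follows the hypotenuse into the box.

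The branch $\Gamma$ follows the two axes. If it ends at $O$, we continue it by the unstable orbit of $O$. It then either ends at $E_-$ or follows the hypotenuse into the box. The fates *in* and *out* persist under small changes of the orbit and of $b$, also for the continued branch.

For $H=I_+I_-(1-\Sigma)$, Eq. (13) gives $\dot H=bI_+I_-(2-3\Sigma)$. Near the hypotenuse, $H$ therefore acquires the sign of $-b$. So for large $\kappa$, all these orbits have fate *out* at $b=b_0$ and fate *in* at $b=-b_0$.

Fix a large non-exceptional $\kappa$. At $b=0$ the branch $\Gamma$ ends neither at $O$ nor at $E_-$. Otherwise $I<1$ along it, by Step 1 and its mirror image, so $M$ is monotone. Ending at $O$ would then make $\kappa$ exceptional. Ending at $E_-$ would make $\Gamma$ its own mirror image, with the same conclusion.

*Step 3: a loop through $E_+$.* We show that for some $b$ the continued branch converges to $E_+$. Suppose its fate at $b=0$ is *in*. Let $b_*\in(0,b_0]$ be the first value at which the fate is not *in*. It cannot be *out*, so $\Gamma$ ends at $E_+$ or at $E_-$. We exclude $E_-$.

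At $b_*$, some orbit on the unstable manifold of $E_-$ has fate *out*. Otherwise, consider this manifold up to the entrance face of the box, the local stable disc of $E_+$, and the part of the face between their rims. They enclose a bounded region that the flow maps into itself. But the flow of Eq. (5) expands volume in $\mathbb C^2$ at the rate $2\beta>0$, which is impossible.

Let $\zeta(b)\in\mathbb C$ be the offset of $\Gamma$ from the stable manifold of $E_-$, on a section across the $I_-$ axis. It is non-zero for $s=b_*-b>0$. If $\Gamma$ misses $O$ at $b_*$, then $\zeta$ is analytic in $s$.

If $\Gamma$ passes through $O$, its offset from the stable manifold of $O$ is analytic, and it is non-zero at $b=0$. By the passage formula, its offset from the unstable orbit of $O$ is then

$$
s^{\vartheta}\big(\Lambda e^{ic\ln(1/s)}+o(1)\big),
$$

where $\vartheta,c>0$ and $\Lambda$ is real-linear and preserves orientation. The offset of that orbit from the stable manifold of $E_-$ is analytic. In all cases, therefore,

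$$
\zeta=s^{\vartheta'}\big[Z(\ln(1/s))+o(1)\big],\qquad \vartheta'>0,
$$

where $Z$ is a non-zero constant or an ellipse traversed counterclockwise.

The branch leaves $E_-$ with phase

$$
\Theta=\arg\zeta+c'\ln(1/|\zeta|)+O(1).
$$

Both $c$ and $c'$ are positive, because both come from the rotation of $z_+\bar z_-$.

If $Z$ never vanishes, $\arg\zeta$ is bounded below and $\Theta\to\infty$. If $Z$ vanishes, take an arc on which $|Z|$ decreases by a large fixed factor. There $\arg\zeta$ changes by a bounded amount, while $\Theta$ changes by as much as we please.

In either case $\Theta$ sweeps full circles as $s\to0$. So $\Gamma$ passes arbitrarily close to the orbit with fate *out*, for some $b<b_*$. This contradicts the choice of $b_*$.

If the fate at $b=0$ is *out*, the same argument applies to $b<0$. The two fates are exchanged, and time is reversed in the volume estimate.

*Step 4: the horseshoe.* We now have a loop from $E_+$ to itself, possibly through $O$, and we use Shilnikov's construction. On the entrance face, take coordinates $(\phi,\chi)$ centered at the return point. Let $\chi=0$ be the stable manifold and $\chi>0$ the side with fate *in*.

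At $E_+$, the ratio of the contraction rate to the expansion rate is close to $1/2$. At $O$ it is close to $1$. The rotations at the two points have the same sense. The return map therefore sends $(\phi,\chi)$ to a point at distance $\asymp\chi^{\vartheta}$ from the center, now with $\vartheta<1$. The polar angle of that point is a non-zero multiple of $\ln\chi$, plus $O(1)$.

Consider the rectangle $|\phi|\le\phi_0$, $\chi_0/C\le\chi\le\chi_0$. Choose $C$ large and then $\chi_0$ small. The rectangle contains two disjoint horizontal strips, across each of which the polar angle changes by at least $6\pi$. The image of any path across either strip winds around the center at distances much larger than $\chi_0$ and smaller than $\phi_0$. It therefore crosses the whole rectangle from bottom to top.

Nested subpaths realize every sequence of the two strips, so the return map has entropy at least $\ln2$ [20]. This map is a smooth embedding of a slightly larger rectangle, and it extends to a diffeomorphism of the sphere. Katok's theorem completes the proof. ∎

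### F. Exact solutions.

Fix $\alpha$ and $\beta$ from Lemma 3. Since $(\Xi(i),\Xi'(i))$ can be varied freely, an $O(\varepsilon)$ change of the blend makes the two eigenvalues near $i$ the roots of

$$
(\sigma-i)^2=\varepsilon\beta(\sigma-i)+\varepsilon^2\alpha .
$$

Let $P$ be the spectral projection for these eigenvalues and their conjugates. On $\ker P$, the bounded operator $L$ has an exponential dichotomy, uniformly in $\varepsilon$.

The normal form construction gives cubic polynomials $\Phi(a)$ and $G(a)$ in $a\in\mathbb C^2$ and its conjugate. The coefficients of $\Phi$ are smooth fields, $G$ commutes with phase rotations, and

$$
\mathcal R(a)\equiv\Phi'(a)G(a)-L\Phi-B(\mathcal S\Phi,\Phi)=O(|a|^4)
$$

in every $H^s$. Put the linear part of $G$ in companion form, and set $a=e^{it}(\varepsilon A,\varepsilon^2A')$ and $T=\varepsilon t$. Then $\dot a=G(a)$ becomes a vector field $\mathcal F_\varepsilon=\mathcal F+O(\varepsilon)$, where $\mathcal F$ is the field of Eq. (5).

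*Shadowing.* Let $\gamma(\tau)$ be a solution of Eq. (5) that lies over the horseshoe. For a small continuous forcing $\eta(\tau)\in\mathbb C^2$, we solve

$$
(\gamma+n)'+ip_2(\gamma+n)=(1+p_1)\left[\mathcal F_\varepsilon(\gamma+n)+\eta\right].
$$

The unknowns are bounded real functions $p_1,p_2$ and a bounded $n$ orthogonal to $\gamma'$ and $i\gamma$.

By hyperbolicity, the linearized problem has a bounded inverse, uniformly in $\gamma$. Contraction gives a unique small solution, of size $O(\varepsilon+\sup|\eta|)$. The same estimate with a weight $e^{-c|\tau|}$ shows that the solution is continuous in $\eta$ for locally uniform convergence.

Set $dT/d\tau=1+p_1$ and $d\varphi/d\tau=p_2$, with $T(0)=\varphi(0)=0$. Then $(A,A')=e^{i\varphi}(\gamma+n)$ defines a function $a(t)$ with

$$
\dot a=G(a)+e,\qquad e=e^{i(t+\varphi)}(\varepsilon^2\eta_1,\varepsilon^3\eta_2).\tag{14}
$$

*The fixed point.* Let $\delta\le\varepsilon^5$. Consider the convex set of triples $(\eta,\tilde v,\tilde\Omega)$ such that, at all times,

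$$
|\varepsilon^2\eta_1|,\ |\varepsilon^3\eta_2|,\ \|\tilde v\|_{H^6}\le\varepsilon^{7/2},\qquad \|\tilde\Omega\|_{H^6}\le\varepsilon^4 .
$$

We also require $\tilde v$ and $\tilde\Omega$ to vanish on the walls and to be 1-Lipschitz in time with values in $H^5$. The topology is locally uniform convergence, in $H^5$ for the two fields.

Given a triple, construct $a$ as above and put $v=\mathcal S\Phi(a)+\tilde v$ and $\Omega=\Omega_0+\tilde\Omega$. With these velocities, Eq. (1) is a damped triangular system of linear transport equations. Since $v$ is small in $H^6$, the usual energy estimate gives a unique solution $U$ that is bounded in $H^5$ for all time. This solution is Lipschitz in time with values in $H^4$.

The function $\Phi(a)$ solves the same system up to $O(\varepsilon^{7/2})$ in $H^5$. Therefore $\|U-\Phi(a)\|_{H^5}=O(\varepsilon^{7/2})$, and

$$
\mathcal Q\equiv B(v,U)-B(\mathcal S\Phi,\Phi)-\mathcal R(a)+\delta K\mathcal S'U+\mathcal E=O(\varepsilon^4)\quad\text{in }H^4 .
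$$

Define $e^+$ and the bounded function $W(t)\in\ker P$ by

$$
\Phi'(a)e^++\dot W-LW=\mathcal Q.\tag{15}
$$

Applying $P$ determines $e^+$, and the dichotomy then determines $W$. Both are $O(\varepsilon^4)$, with $W$ measured in $H^4$. The new triple consists of $\eta^+$, obtained from $e^+$ through Eq. (14), and

$$
\tilde v^+=\mathcal SW+\delta\mathcal S'U,\qquad \tilde\Omega^+=\delta(\Omega_1+\mathcal S''U).
$$

The operator $\mathcal S$ gains two derivatives, which compensates for the loss from $H^6$ to $H^4$. So for small $\varepsilon$ the new triple belongs to the same set.

The map is continuous, by the transport estimate in $H^4$ and the exponential decay of all memory kernels. Its image is precompact: the two fields are bounded in $H^6$ and Lipschitz in $H^5$, and the functions $\eta^+$ are equi-Lipschitz. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point, Eqs. (14) and (15) show that $\Phi(a)+W-U$ is a bounded solution of $\dot Z=DZ$ on the whole time axis. It therefore vanishes, and Eq. (4) holds exactly. Each conformation tensor is the memory integral of the Finger tensors of its past [15], so it is positive definite.

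Changes of $g_j$ and $\lambda_j$ by at most $\varepsilon^5$ add terms of the same size as those proportional to $\delta$. The construction therefore covers an open set of blends.

*Entropy.* Fix $\varepsilon$, and let $\mathcal K$ be the closure in $H^4$ of all the orbits just constructed. It is compact and consists of solutions that are bounded in $H^5$ for all time. The $L^2$ estimate for the difference of two such solutions shows that Eq. (4) defines a continuous flow on $\mathcal K$.

On the constructed orbits $PU=P\Phi(a)$, so $a$ is a uniformly continuous function of $U$. Suppose two of them stay sufficiently close over a time interval starting at $t=0$. Their horseshoe orbits then stay close up to a change of time, and so make corresponding returns with the same symbols.

Each symbol takes a time at most $C/\varepsilon$. There are thus $2^j$ uniformly separated solutions over a time $Cj/\varepsilon$. The entropy is at least $h_0=\varepsilon\ln2/C$ for all $\delta<\delta_0=\varepsilon^5$. This proves the theorem. ∎

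## IV. Discussion.

Reference [4] inferred chaos at arbitrarily low $Re$ from finite records of a flow at small positive $Re$. For the model considered here, the existence of chaotic flow is now a theorem at $Re=0$. The irregular motion lasts for all time and needs no disturbance at an inlet. The channel has uniform width, the driving is a constant pressure drop, and the ratio of wall radii is arbitrary.

The result also goes beyond the linear instability of Refs. [1,2]. Unlike the Newtonian examples of Refs. [8,9], it uses no spatially structured forcing. The polymer viscosity may be made as small as desired, provided the flow rate grows as its inverse square root. The entropy bound is unchanged in this limit, so its time scale is set by polymer relaxation.

The limits of the theorem should be kept in view. The channel has constant curvature and unbounded height, whereas the experimental channel is a serpentine of square section. The blend is specially tuned, and we do not prove chaos for a single relaxation time. The chaotic motions are weak, short-wave rolls near the inner wall. We do not show that they attract other solutions, and the constants are not explicit. The theorem concerns the chaotic flow reported in Ref. [4] and makes no claim about its mixing rate.

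## References

[1] R. G. Larson, E. S. G. Shaqfeh and S. J. Muller, *J. Fluid Mech.* **218**, 573 (1990).

[2] Y. L. Joo and E. S. G. Shaqfeh, *Phys. Fluids A* **3**, 2043 (1991); **4**, 524 (1992).

[3] A. Groisman and V. Steinberg, *Nature* **405**, 53 (2000); **410**, 905 (2001).

[4] T. Burghelea, E. Segre, I. Bar-Joseph, A. Groisman and V. Steinberg, *Phys. Rev. E* **69**, 066305 (2004); arXiv:nlin/0312071.

[5] T. Burghelea, E. Segre and V. Steinberg, *Phys. Rev. Lett.* **92**, 164501 (2004); Y. Jun and V. Steinberg, arXiv:1108.3959.

[6] J. Song, N. Liu, X.-Y. Lu and B. Khomami, *J. Fluid Mech.* **949** (2022); M. Lellep, M. Linkmann and A. Morozov, *PNAS* **121**, e2318851121 (2024); G. Foggi Rota, D. Izbassarov, A. Tekriwal and M. E. Rosti, arXiv:2609.04617; S. Kamil and B. Hof, arXiv:2609.16492.

[7] M. Beneitez, J. Page and R. R. Kerswell, arXiv:2210.09961.

[8] S. Vakulenko, arXiv:1901.01254.

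[9] M. Cadiot, arXiv:2612.09214.

[10] R. G. Larson, S. J. Muller and E. S. G. Shaqfeh, *J. Non-Newtonian Fluid Mech.* **51**, 195 (1994).

[11] S. A. van Gils, M. Krupa and W. F. Langford, *Nonlinearity* **3**, 825 (1990).

[12] S. Ibáñez and J. A. Rodríguez, *J. Differential Equations* **208**, 147 (2005); D. Turaev and S. Zelik, arXiv:1002.3406.

[13] N. Kopell and L. N. Howard, *Stud. Appl. Math.* **64**, 1 (1981).

[14] H. W. Broer and G. Vegter, *Ergodic Theory Dynam. Systems* **4**, 509 (1984); I. Baldomá, S. Ibáñez and T. M. Seara, arXiv:1903.09023.

[15] R. B. Bird, C. F. Curtiss, R. C. Armstrong and O. Hassager, *Dynamics of Polymeric Liquids* (Wiley, 1987).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).

[17] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).

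[18] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Parts I and II (World Scientific, 1998 and 2001).

[19] A. Katok, *Publ. Math. IHÉS* **51**, 137 (1980); A. Katok and L. Mendoza, Theorem S.5.9 in A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge, 1995); K. Gelfert, arXiv:1411.7424.

[20] J. Kennedy and J. A. Yorke, *Trans. Amer. Math. Soc.* **353**, 2513 (2001).
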